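# The dimension of the tensor product of a pullback with an arbitrary k-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the pullback of a domain $T$ along a maximal ideal $M$ and an arbitrary subalgebra of $T/M$. We give a formula for $\dim(R\otimes_kB)$, valid for every $k$-algebra $B$, assuming only the altitude formula at $M$. We show that this assumption cannot be removed. The result extends to non-maximal ideals and leads to a closed formula for any finite number of pullbacks. We also answer two questions on generalized AF-domains in the negative.

## 0. Introduction

Throughout, $k$ is a field, rings are commutative unital $k$-algebras, and tensor products are taken over $k$. We write $\operatorname{t.d.}(A)$ for the transcendence degree over $k$, $\kappa(p)$ for the residue field at a prime $p$, $A[n]$ for $A[X_1,\dots,X_n]$, and $p[n]$ for $pA[n]$. The symbol $\subset$ denotes strict inclusion, and $x^+=\max(x,0)$. Transcendence degrees are finite, except possibly that of the algebra $B$ in Section 1, where a maximum is to be read as a supremum in $\mathbb N\cup\{\infty\}$.

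A prime $p$ of a domain $A$ *satisfies the altitude formula* if $\operatorname{ht}p+\operatorname{t.d.}(A/p)=\operatorname{t.d.}(A)$. The domain is an *AF-domain* if all its primes do. For valuations and the valuative dimension $\dim_v$ we refer to [8] and [9].

Sharp [11] determined the dimension of a tensor product of two fields. Wadsworth [12] determined $\dim(A\otimes B)$ when $A$ is an AF-domain. Bouchiba, Girolami and Kabbaj [5] then studied pullbacks $R_i=\varphi_i^{-1}(D_i)$, where $M_i$ is a maximal ideal of a domain $T_i$, the map $\varphi_i:T_i\to T_i/M_i$ is canonical, and $D_i\subseteq T_i/M_i$. Their main theorem [5, Theorem 1.9] amounts to
$$\dim(R_1\otimes R_2)=\max\big\{\operatorname{ht}M_1[\operatorname{t.d.}(R_2)]+\dim(D_1\otimes R_2),\ \operatorname{ht}M_2[\operatorname{t.d.}(R_1)]+\dim(R_1\otimes D_2)\big\}.\tag{0}$$
It requires $T_1,T_2,D_1,D_2$ to be AF-domains and $\operatorname{ht}M_i=\dim T_i$ for $i=1,2$. They asked for the dimension when only $T_1$ is an AF-domain, a problem repeated in the survey [10].

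Bouchiba computed $\dim(A\otimes B)$, for $B$ of finite transcendence degree, when $A$ is one-dimensional and some $A[n]$ is an AF-domain [1], and when $A[1]$ is an AF-domain [3]. The closest predecessor of the present work is his result [4, Theorem 2.8]. It solves the above problem under the further assumptions that $D_1$ is an AF-domain and $(T_1)_{M_1}$ is catenarian.

We solve the problem in full, and under a weaker hypothesis. Let $R$ be the pullback determined by $T$, $M\ne0$ and any $D\subseteq K=T/M$, and put $t=\operatorname{t.d.}(T)$. *If the single prime $M$ satisfies the altitude formula in $T$, then for every $B$ we have $\dim(R\otimes B)=\max(\dim(T\otimes B),\lambda)$, where*
$$\lambda=\operatorname{ht}M+\max_{q\in\operatorname{Spec}B}\big\{\operatorname{ht}q[t]+\min\big(\operatorname{t.d.}(B/q),\operatorname{t.d.}(K:D)\big)+\dim(D\otimes B/q)\big\}.$$
The term $\dim(T\otimes B)$ is superfluous when $T$ is local, and it is given by Wadsworth's formula when $T$ is an AF-domain.

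This statement is part of Corollary 1.9. It follows from our main result, Theorem 1.8, which computes heights of primes and allows pullbacks along non-maximal ideals. The altitude formula at $M$ turns out to be necessary, as well as sufficient, for the height formula.

In Section 2 we prove (0) with no hypothesis on the $D_i$ and for any number of factors. Under the hypotheses of [5] we obtain closed formulas for the Krull and valuative dimensions of $R_1\otimes\cdots\otimes R_n$.

Section 3 shows that for unrestricted $T$ there is no formula at all in terms of $T$, $M$, $B$ and the isomorphism class of $D$. It also settles two questions raised in [3] and [4]: a domain $A$ need not be a generalized AF-domain, even when $A[4]$ is an AF-domain.

## 1. The Krull dimension

For primes $p$ of $A$ and $q$ of $B$, put $\langle p,q\rangle=p\otimes B+A\otimes q$. A prime $P$ of $A\otimes B$ *lies over* $(p,q)$ if $P\cap A=p$ and $P\cap B=q$. In that case we set
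$$\tau(P)=\operatorname{t.d.}(\kappa(P):\kappa(q)),\qquad e(P)=\operatorname{ht}(P/\langle p,q\rangle).$$

The primes over $(p,q)$ correspond to those of $\kappa(p)\otimes\kappa(q)$. This ring is free and integral over a localization of a polynomial ring over $\kappa(q)$ in $\operatorname{t.d.}(A/p)$ variables. Moreover $\kappa(P)$ contains $\kappa(p)$. Hence
$$e(P)=\operatorname{t.d.}(A/p)-\tau(P),\qquad \tau(P)\ge\big(\operatorname{t.d.}(A/p)-\operatorname{t.d.}(B/q)\big)^+.\tag{1}$$
The bound is attained by embedding one residue field in an algebraic closure of the other. This is Sharp's theorem; see also [12, Proposition 2.3].

We use going-down for flat extensions freely. We also use the special chain theorem [6, Theorem 1]: if a prime $Q$ of $B[n]$ contracts to $q$, then $\operatorname{ht}Q=\operatorname{ht}q[n]+\operatorname{ht}(Q/q[n])$.

The first two lemmas are variants of [5, Lemmas 1.4 and 1.5], which rest on [12]. We prove them in the generality needed here.

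**Lemma 1.1.** *Let $P\in\operatorname{Spec}(A\otimes B)$ and let $p$ be a prime of $A$ contained in $P$. Let $m\ge0$ be an integer such that $m\le\operatorname{t.d.}(B/q)$ for every minimal prime $q$ of $B$. Then*
$$\operatorname{ht}P\ge\operatorname{ht}p[m]+\operatorname{ht}\big(P/(p\otimes B)\big).$$
*The same holds with the two factors interchanged.*

**Proof.** It suffices to show that $\operatorname{ht}P_1\ge\operatorname{ht}p[m]$ for each minimal prime $P_1$ of $p\otimes B$. Since $(A/p)\otimes B$ is flat over $B$, the prime $q=P_1\cap B$ is minimal. Now $P_1$ defines a prime of $A\otimes\kappa(q)$. This ring is flat over $A[m]$, and the prime contains $p[m]$, so going-down applies. No finiteness assumption on either factor was used. ◇

**Lemma 1.2.** *Let $A$ be a domain with $\operatorname{t.d.}(A)=t$, and let $P\in\operatorname{Spec}(A\otimes B)$ lie over $(p,q)$. Then*
$$\operatorname{ht}P\le\operatorname{ht}q[t]+t-\tau(P).$$
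*If $p$ satisfies the altitude formula, for instance if $p=0$, then equality holds; that is, $\operatorname{ht}P=\operatorname{ht}q[t]+\operatorname{ht}p+e(P)$.*

**Proof.** Take a finite chain ending at $P$. Choose a finitely generated subalgebra $A_0$ of $A$, of transcendence degree $t$, such that the chain stays strict in $A_0\otimes B$ and $A/p$ is algebraic over the image of $A_0$.

By Noether normalization, $A_0\otimes B$ is integral over a copy of $B[t]$. The chain therefore contracts to a strict chain of $B[t]$. Its last member $Q$ satisfies $\operatorname{t.d.}(\kappa(Q):\kappa(q))=\tau(P)$. The special chain theorem gives $\operatorname{ht}Q=\operatorname{ht}q[t]+t-\tau(P)$, which proves the inequality.

Two applications of Lemma 1.1 give $\operatorname{ht}P\ge\operatorname{ht}q[t]+\operatorname{ht}p+e(P)$. By (1), the two bounds agree when $p$ satisfies the altitude formula. ◇

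**Lemma 1.3.** *Let $A\subseteq C$ be any domains, $N$ a nonzero prime of $C$, and $p=N\cap A$. Suppose that $\tau=\operatorname{t.d.}(C:A)$ and $\sigma=\operatorname{t.d.}(C/N:A/p)$ are finite. Then, for all $m\ge0$,*
$$\operatorname{ht}p[m]\ge1+\min(m,\sigma-\tau).$$

**Proof.** If $p=0$, then $\sigma\le\tau-1$ and there is nothing to prove. Assume $p\neq0$ and put $l=\min(m,\sigma-\tau)$. We may suppose $l\ge1$.

Let $V$ be a valuation overring of $C$ centered on $N$, and let $V_0$ be its intersection with the quotient field $F$ of $A$. The residue field of $V$ has transcendence degree at least $\sigma$ over $\kappa(p)$, and at most $\tau$ over the residue field of $V_0$. Hence there are $x_1,\dots,x_l\in V_0$ whose residues are algebraically independent over $\kappa(p)$.

The kernel of the map $A[l]\to V_0$, $X_i\mapsto x_i$, is then contained in $p[l]$. The inclusion is strict because the kernel meets $A$ in $0$. The kernel has height $l$, being the contraction of a maximal ideal of $F[l]$. Thus $\operatorname{ht}p[m]\ge\operatorname{ht}p[l]\ge l+1$. ◇

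The next lemma controls one step of a chain, in which both contractions may grow. It extends Bouchiba's estimate [2, Lemma 2.4], recalled in [4, Proposition 2.7], where all members of the chain but the last contract to zero in $B$.

**Lemma 1.4.** *Let $A$ be a domain with $\operatorname{t.d.}(A)=t$. Let $P\subset P'$ be primes of $A\otimes B$ lying over $(p,q)$ and $(p',q')$. Then*
$$\operatorname{ht}P+1\le\operatorname{ht}q[t]+t-\operatorname{t.d.}(A/p')+\operatorname{ht}(P'/\langle p',q\rangle).$$

**Proof.** Put $s=\operatorname{t.d.}(A/p')$, so that $\tau(P')\le s$. Lemma 1.3, applied to $B/q\subseteq(A\otimes B)/P$ and the prime $P'/P$, gives
$$\operatorname{ht}(q'/q)[s]\ge1+\tau(P')-\tau(P).$$
By the equality case of Lemma 1.2 in $(A/p')\otimes(B/q)$,
$$\operatorname{ht}(P'/\langle p',q\rangle)=\operatorname{ht}(q'/q)[s]+s-\tau(P')\ge s+1-\tau(P).$$
Combine this with $\operatorname{ht}P\le\operatorname{ht}q[t]+t-\tau(P)$. ◇

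Suppose that rings $S\subseteq S'$ share an ideal $J$. Then $S_x=S'_x$ for every $x\in J$. So contraction matches the primes of the two rings that do not contain $J$, and it preserves their local rings. We also need the following form of Cahen's lifting argument [7].

**Lemma 1.5.** *Let $P$ be a prime of $S$ not containing $J$, and let $P'$ be a minimal prime of $P+J$. Then $P\subset P'$ is the contraction of a pair of primes $Q\subset Q'$ of $S'$.*

**Proof.** Let $Q$ be the prime over $P$. Since $(Q+J)\cap S=P+J\subseteq P'$, some prime $Q'\supseteq Q+J$ avoids $S\setminus P'$. By minimality, $Q'\cap S=P'$. ◇

For the rest of the section we fix a pullback
$$\begin{matrix}R&\longrightarrow&D\\ \downarrow&&\downarrow\\ T&\stackrel{\varphi}{\longrightarrow}&T/I.\end{matrix}$$
Here $T$ is a domain of transcendence degree $t$, $I$ is a nonzero proper ideal, $D$ is any subalgebra of $T/I$, and $R=\varphi^{-1}(D)$. Note that $\operatorname{t.d.}(R)=t$.

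Call a chain $0=N_0\subset\dots\subset N_l$ of primes of $T$ *full* if $\operatorname{t.d.}(T/N_j)=t-j$ for all $j$. Then $\operatorname{ht}N_j=j$. A prime ends a full chain exactly when it satisfies the altitude formula.

Let $\mathcal E$ be the set of primes $N\supseteq I$ that end a full chain no other member of which contains $I$. For $N\in\mathcal E$, put
$$c(N)=\operatorname{t.d.}\big(T/N:R/(N\cap R)\big).$$

**Lemma 1.6.** *Let $m\ge0$.*

**a)** *If $N'\subseteq N$ belong to a full chain and contract to $\mathfrak n'\subseteq\mathfrak n$ in $R$, then*
$$\operatorname{ht}(\mathfrak n/\mathfrak n')[m]\ge\min\big(m+1,\operatorname{t.d.}(R/\mathfrak n')-\operatorname{t.d.}(R/\mathfrak n)\big).$$

**b)** *If $N\in\mathcal E$, then $\operatorname{ht}(N\cap R)[m]\ge\operatorname{ht}N+\min(m,c(N))$.*

**Proof.** a) For consecutive members, apply Lemma 1.3 to $R/\mathfrak n'\subseteq T/N'$. In this case $\sigma-\tau+1=\operatorname{t.d.}(R/\mathfrak n')-\operatorname{t.d.}(R/\mathfrak n)$. The general case follows by addition, because $x\mapsto\min(m+1,x)$ is subadditive on $\mathbb N$.

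b) Let $N'$ precede $N$ in a chain as in the definition of $\mathcal E$. Since $I\not\subseteq N'$, we have $\operatorname{ht}\mathfrak n'=\operatorname{ht}N-1$ and $\operatorname{t.d.}(R/\mathfrak n')-\operatorname{t.d.}(R/\mathfrak n)=c(N)+1$. Now apply a). ◇

Our hypothesis concerns only $T$ and $I$.

> **(H)** Whenever $Q\subset N$ are primes of $T$ with $I\not\subseteq Q$ and $I\subseteq N$, some full chain ending at $N$ has a member $Q'$ with $I\not\subseteq Q'$ and $\operatorname{t.d.}(T/Q')\le\operatorname{t.d.}(T/Q)$.

**Proposition 1.7.** **a)** *If $I$ is maximal, then* (H) *holds if and only if $I$ satisfies the altitude formula in $T$. In that case $\mathcal E=\{I\}$.*

**b)** *If $T$ is an AF-domain, then* (H) *holds in each of the following cases: $\dim(T/I)=0$; $T$ is noetherian; $T=E[X]$ and $I=XT$; $T$ is catenarian.*

**Proof.** Condition (H) holds if every prime containing $I$ lies in $\mathcal E$: take for $Q'$ the penultimate member of the chain. This gives the "if" part of a) and the first case of b). The "only if" part follows by taking $Q=0$.

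If $T$ is noetherian, $N\supseteq I$ and $0\ne x\in I$, then $\dim T_N[1/x]=\operatorname{ht}N-1$, so $N\in\mathcal E$. If $T=E[X]$ and $N=p[X]+XT$, append $N$ to a full chain ending at $p[X]$; again $N\in\mathcal E$. If $T$ is catenarian, any saturated chain from $0$ to $N$ through $Q$ is full. ◇

We can now prove the main result. For $N\in\mathcal E$ and $q\in\operatorname{Spec}B$, set
$$w(N,q)=\operatorname{ht}q[t]+\operatorname{ht}N+\min\big(\operatorname{t.d.}(B/q),c(N)\big).$$

**Theorem 1.8.** *Assume* (H), *and let $B$ be any $k$-algebra.*

**a)** *For every prime $P$ of $R\otimes B$ containing $I$,*
$$\operatorname{ht}P=\max\big\{w(N,q)+\operatorname{ht}(P/\langle N\cap R,q\rangle)\big\},$$
*where $N\in\mathcal E$ and $q\in\operatorname{Spec}B$ are subject to $\langle N\cap R,q\rangle\subseteq P$.*

**b)** *Suppose also that $T$ is an AF-domain, and let $d$ be the largest height of a prime of $T$ not containing $I$. Then $\dim(R\otimes B)$ is the larger of*
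$$\max_q\big\{\operatorname{ht}q[t]+\min(t,d+\operatorname{t.d.}(B/q))\big\}\quad\text{and}\quad\max_{N\in\mathcal E,\ q}\Big\{w(N,q)+\dim\Big(\frac R{N\cap R}\otimes\frac Bq\Big)\Big\}.$$

**Proof.** a) Let $(N,q)$ be as in the statement, and put $m=\min(\operatorname{t.d.}(B/q),c(N))$. Two applications of Lemma 1.1 give
$$\operatorname{ht}P\ge\operatorname{ht}q[t]+\operatorname{ht}(N\cap R)[m]+\operatorname{ht}(P/\langle N\cap R,q\rangle).$$
Lemma 1.6 b) now gives the inequality $\ge$.

Conversely, take a chain $P_0\subset\dots\subset P_h=P$. We may assume that $P_0$ is a minimal prime, so that $P_0\cap R=0$. Let $P_i$ be the last member not containing $I$, and let $P'\subseteq P_{i+1}$ be a minimal prime of $P_i+I\otimes B$. Then
$$h\le\operatorname{ht}P_i+1+\operatorname{ht}(P/P').\tag{2}$$
Say $P_i$ lies over $(p,q)$. Put $b=\operatorname{t.d.}(B/q)$ and $\mathfrak n=P'\cap R$.

The rings $R\otimes B\subseteq T\otimes B$ share the ideal $I\otimes B$. Lift $P_i\subset P'$ by Lemma 1.5 and contract to $T$. This gives primes $Q\subset N$ over $p\subset\mathfrak n$, with $I\not\subseteq Q$ and $I\subseteq N$.

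Take a full chain as in (H), and let $N'$ be its first member containing $I$. Then $N'\in\mathcal E$ and
$$\operatorname{ht}N'\ge t-\operatorname{t.d.}(T/Q)+1=t-\operatorname{t.d.}(R/p)+1.$$
By Lemma 1.2 and (1), it follows that
$$\operatorname{ht}P_i+1\le\operatorname{ht}q[t]+\operatorname{ht}N'+b.\tag{3}$$

Put $\mathfrak n'=N'\cap R$ and $g=\operatorname{t.d.}(R/\mathfrak n')-\operatorname{t.d.}(R/\mathfrak n)\ge0$. Then $t-\operatorname{t.d.}(R/\mathfrak n)=\operatorname{ht}N'+c(N')+g$, so Lemma 1.4 yields
$$\operatorname{ht}P_i+1\le\operatorname{ht}q[t]+\operatorname{ht}N'+c(N')+g+\operatorname{ht}(P'/\langle\mathfrak n,q\rangle).\tag{4}$$

Now let $m=\min(b,g)$. Since $\min(b,c(N')+g)\le\min(b,c(N'))+m$, the inequalities (2), (3) and (4) give
$$h\le w(N',q)+m+\operatorname{ht}(P/\langle\mathfrak n,q\rangle).$$
Finally, $m\le\operatorname{ht}(\mathfrak n/\mathfrak n')[m]$ by Lemma 1.6 a). Lemma 1.1, applied in $(R/\mathfrak n')\otimes(B/q)$, therefore gives
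$$m+\operatorname{ht}(P/\langle\mathfrak n,q\rangle)\le\operatorname{ht}(P/\langle\mathfrak n',q\rangle).$$
Thus $h\le w(N',q)+\operatorname{ht}(P/\langle\mathfrak n',q\rangle)$, as required.

b) By a), the second number is the supremum of the heights of the primes containing $I$. If $I\not\subseteq p$, then $R_p$ is a localization of $T$, so $p$ satisfies the altitude formula. By Lemma 1.2 and (1), the largest height of a prime over $(p,q)$ is then $\operatorname{ht}q[t]+\min(t,\operatorname{ht}p+\operatorname{t.d.}(B/q))$. This gives the first number. ◇

The theorem thus covers every pullback of an affine domain, and every ring $D+XE[X]$ with $E$ an AF-domain. For a maximal ideal it takes the following sharp form.

**Corollary 1.9.** *Let $I=M$ be maximal, and put $r=\operatorname{t.d.}(T/M)$ and $s=\operatorname{t.d.}(D)$. With $\operatorname{ht}M$ computed in $T$, the following are equivalent.*

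**(i)** $\operatorname{ht}M+r=t$.

**(ii)** *For every $B$ and every prime $P$ of $R\otimes B$ containing $M$,*
$$\operatorname{ht}P=\operatorname{ht}M+\max_{q\subseteq P\cap B}\big\{\operatorname{ht}q[t]+\min(\operatorname{t.d.}(B/q),r-s)+\operatorname{ht}(P/\langle M,q\rangle)\big\}.$$

*When they hold, $\dim(R\otimes B)=\max(\dim(T\otimes B),\lambda)$, with $\lambda$ as in the Introduction. If in addition $T$ is local, or is an AF-domain with $\operatorname{ht}M=\dim T$, then $\dim(R\otimes B)=\lambda$.*

**Proof.** Proposition 1.7 a) and Theorem 1.8 show that (i) implies (ii).

Assume (ii). Let $B=V$ be a valuation overring of $T$ centered on $M$. Let $P$ be the inverse image of the maximal ideal of $V$ under the multiplication $R\otimes V\to V$. The kernel of this surjection has height $t$ by Lemma 1.2, so $\operatorname{ht}P\ge t+\dim V$.

In a valuation ring we have $\operatorname{ht}q[m]=\operatorname{ht}q$ for all $q$ and $m$. Hence Lemma 1.2 gives $\operatorname{ht}(P/\langle M,q\rangle)\le\dim(V/q)+s$, and (ii) gives $\operatorname{ht}P\le\operatorname{ht}M+r+\dim V$. So $t\le\operatorname{ht}M+r$. The reverse inequality always holds, and (i) follows.

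By (ii), $\lambda$ is the supremum of the heights of the primes of $R\otimes B$ containing $M$. The other primes correspond, with the same heights, to the primes of $T\otimes B$ not containing $M$.

Let $Q\in\operatorname{Spec}(T\otimes B)$ lie over $(N,q)$ with $\operatorname{t.d.}(T/N)\ge r$, and put $b=\operatorname{t.d.}(B/q)$. By Lemma 1.2 and (1),
$$\operatorname{ht}Q\le\operatorname{ht}q[t]+\operatorname{ht}M+\min(b,r)\le\operatorname{ht}q[t]+\operatorname{ht}M+\min(b,r-s)+\min(b,s)\le\lambda,$$
since $\dim(D\otimes B/q)\ge\min(b,s)$. This applies to $N=M$, which proves the first dimension formula. Under either additional assumption it applies to every $N$, which proves the second. ◇

When $T$ and $D$ are AF-domains, Lemma 1.2 evaluates the terms involving $D\otimes B/q$. We then recover the formulas of [4, Theorem 2.8] without the catenarity assumption.

## 2. Several pullbacks and the valuative dimension

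For $1\le i\le n$, let $T_i$ be an AF-domain, $M_i$ a nonzero maximal ideal, $D_i$ any subalgebra of $K_i=T_i/M_i$ (possibly $K_i$ itself), and $R_i$ the pullback. Let $t_i,r_i,s_i$ be the transcendence degrees of $T_i,K_i,D_i$. We number the factors so that
$$r_1\le r_2\le\dots\le r_n,$$
and we put $S=R_1\otimes\dots\otimes R_n$ and $t=t_1+\dots+t_n$.

Let $P$ be a prime of a tensor product of domains $A_i$, and suppose that each $P\cap A_i$ satisfies the altitude formula. Then, as in [12],
$$\operatorname{ht}P+\operatorname{t.d.}(\kappa(P))=\sum_i\operatorname{t.d.}(A_i).\tag{5}$$
Indeed, $\ge$ follows from Lemma 1.2 by induction, and $\le$ holds because transcendence degrees decrease strictly along a chain. In particular, (5) applies to every minimal prime.

The idea of the next lemma is to count the integers that cannot occur as transcendence degrees along a chain.

**Lemma 2.1.** *Let $P\in\operatorname{Spec}S$ and $J=\{i:M_i\subseteq P\}$. Assume that $(P\cap R_i)/M_i$ satisfies the altitude formula in $D_i$ for each $i\in J$. For $i\in J$, put $\theta_i=t-\sum_{j\in J,\,j\ge i}(t_j-s_j)$. Then*
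$$\operatorname{ht}P=t-\operatorname{t.d.}(S/P)-\sum_{i\in J}(r_i-\theta_i)^+.$$
*If $J\neq\emptyset$ and $i=\max J$, then also $\operatorname{ht}P=\operatorname{ht}M_i[t-t_i]+\operatorname{ht}(P/M_iS)$, where $M_i$ is regarded as a prime of $R_i$.*

**Proof.** Let $P'\subseteq P$ be a prime. Suppose that $j\in J$ and $M_j\not\subseteq P'$. By Lemma 1.5, $P'\cap R_j$ is the contraction of a prime of $T_j$ strictly contained in $M_j$. Hence $\operatorname{t.d.}(S/P')>r_j$.

Consequently, if $i\in J$ and $\operatorname{t.d.}(S/P')\le r_i$, then $P'$ contains $M_j$ for all $j\in J$ with $j\ge i$. This forces $\operatorname{t.d.}(S/P')\le\theta_i$. So $\operatorname{t.d.}(S/P')$ lies in none of the possibly empty intervals $(\theta_i,r_i]$.

These intervals are disjoint, because $r_i\le t_i\le\theta_j$ for $i<j$. They are contained in $(\operatorname{t.d.}(S/P),t]$. Since transcendence degrees decrease strictly along a chain, the inequality $\le$ follows.

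For the converse, factor out the ideals $M_i$, $i\in J$, in decreasing order of $i$. At the step $i$, the other factors have total transcendence degree $\theta_i-s_i$. Lemma 1.1 therefore gives
$$\operatorname{ht}P\ge\sum_{i\in J}\operatorname{ht}M_i[\theta_i-s_i]+\operatorname{ht}\Big(P\Big/\sum_{i\in J}M_iS\Big).$$
By Lemma 1.6 b),
$$\operatorname{ht}M_i[\theta_i-s_i]\ge t_i-r_i+\min(\theta_i,r_i)-s_i=t_i-s_i-(r_i-\theta_i)^+.$$
By (5), the height of $P/\sum_{i\in J}M_iS$ is $t-\sum_{i\in J}(t_i-s_i)-\operatorname{t.d.}(S/P)$. This proves $\ge$.

All the inequalities used are thus equalities. The first application of Lemma 1.1 gives the last assertion. ◇

**Theorem 2.2.** **a)** *If $\operatorname{ht}M_i=\dim T_i$ for at least one $i$, then*
$$\dim S=\max_{1\le i\le n}\big\{\operatorname{ht}M_i[t-t_i]+\dim(R_1\otimes\dots\otimes D_i\otimes\dots\otimes R_n)\big\}.$$

**b)** *Suppose that every $D_i$ is an AF-domain and that $\operatorname{ht}M_i=\dim T_i$ for every $i$. Put*
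$$\mu=\max_i(s_i-\dim D_i),\qquad\theta_i=t_1+\dots+t_{i-1}+s_i+\dots+s_n.$$
*Then*
$$\dim S=t-\mu-\sum_{i=1}^n(r_i-\theta_i)^+,\qquad\dim_vS=t-\mu.$$
*In particular, $S$ is a Jaffard ring (that is, $\dim S=\dim_vS$) if and only if $r_i\le\theta_i$ for all $i$.*

**Proof.** a) Lemma 1.1 gives $\ge$. For the converse, note that $S$ and $T_1\otimes\dots\otimes T_n$ share the ideal $\mathfrak a=M_1\otimes\dots\otimes M_n$. A prime of $S$ contains $\mathfrak a$ exactly when it contains some $M_i$.

By Corollary 1.9, some chain of length $\dim S$ ends at a prime containing $\mathfrak a$. Let $P'$ be its first member containing $\mathfrak a$. Minimal primes do not contain $\mathfrak a$, so $P'$ has a predecessor $P''$. As the chain is saturated, $P'$ is minimal over $P''+\mathfrak a$.

By Lemma 1.5, $P'$ lifts to $T_1\otimes\dots\otimes T_n$. Hence $P'\cap R_i=M_i$ whenever $M_i\subseteq P'$, and Lemma 2.1 applies to $P'$. It gives $\operatorname{ht}P'=\operatorname{ht}M_i[t-t_i]+\operatorname{ht}(P'/M_iS)$ for some $i$. Adding the length of the rest of the chain, we obtain $\dim S\le\operatorname{ht}M_i[t-t_i]+\dim(S/M_iS)$.

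b) Choose a prime of maximal height in each $D_i$, and embed the residue fields of these primes in one algebraically closed field of transcendence degree $\mu$. This produces a prime $P$ of $S$ containing all the $M_i$, with $\operatorname{t.d.}(S/P)=\mu$. Lemma 2.1 shows that its height is the stated value of $\dim S$.

Now take any chain $P_0\subset\dots\subset P_h$. Every prime $p$ of $R_j$ satisfies $\operatorname{t.d.}(R_j/p)\ge s_j-\dim D_j$, and indeed $\operatorname{t.d.}(R_j/p)\ge r_j$ if $M_j\not\subseteq p$. In particular $\operatorname{t.d.}(S/P_h)\ge\mu$.

If $l<h$ and $M_j\not\subseteq P_l$, then $\operatorname{t.d.}(S/P_l)>r_j$. When $M_j\subseteq P_h$, this was shown in Lemma 2.1. Otherwise it follows from $\operatorname{t.d.}(S/P_h)\ge r_j$. As in that lemma, the $h$ distinct integers $\operatorname{t.d.}(S/P_l)$, $l<h$, lie in $(\mu,t]$ and avoid its disjoint subintervals $(\theta_i,r_i]$. This gives the upper bound.

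Finally, $\dim_vS=\sup_m(\dim S[m]-m)$ by [9]. Regard $k[X_1,\dots,X_m]$ as an additional first factor, with $M=(X_1,\dots,X_m)$ and $D=K=k$. This factor contributes nothing to the sum and leaves $\mu$ unchanged, while it raises $t$ and each $\theta_i$ by $m$. Hence $\dim S[m]-m=t-\mu-\sum_i(r_i-\theta_i-m)^+$, whose supremum is $t-\mu$. ◇

For $n=2$, part a) is formula (0) with arbitrary $D_1$ and $D_2$, so it contains [5, Theorems 1.9 and 3.2]. Part b) contains [5, Theorems 2.3 and 3.1].

## 3. Applications and examples

We first show that (0) itself does not answer the problem of [5].

**Example 3.1.** Let $R_1=k+Zk(X,Y)[Z]_{(Z)}$, a pullback of an AF-domain. Let $R_2=k+M_2$, where $M_2$ is the maximal ideal of the local domain
$$T_2=k(U)[V]_{(V)}+Zk(U,V,X)[Z]_{(Z)}.$$
The primes $0\subset q\subset M_2$ of $R_2$ have residual transcendence degrees $4,2,0$. We have $\operatorname{ht}q[3]=2$ and $\operatorname{ht}M_2[3]=4$: Lemma 1.3, applied to each step, gives the lower bounds, and transcendence degrees give the upper bounds. By Corollary 1.9,
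$$\dim(R_1\otimes R_2)=1+\max\{0+2+2,\ 2+2+1,\ 4+0+0\}=6.$$
The right side of (0) is $\max\{3+2,\,4+1\}=5$. ◇

Next, for a non-maximal ideal, (H) cannot be replaced by the assumption that $T$ is an AF-domain. We use the fact that the dimension of a tensor product can depend on the relative position of its factors; compare [12, Examples 4.3].

**Example 3.2.** For $\beta\in\{\sqrt2,\sqrt3\}$, let $(V_\beta,\mathfrak m_\beta)$ be the ring of the monomial valuation of $k(x,y)$ with $v(x)=1$ and $v(y)=\beta$. It has rank one and residue field $k$. Put $(V,\mathfrak m)=(V_{\sqrt2},\mathfrak m_{\sqrt2})$. We claim that
$$\dim(V\otimes V_{\sqrt2})=3,\qquad\dim(V\otimes V_{\sqrt3})=2.$$

The fibre over $(0,0)$ has dimension $2$. The only other primes are $\langle\mathfrak m,\mathfrak m_\beta\rangle$ and the two primes $\langle\mathfrak m,0\rangle$ and $\langle0,\mathfrak m_\beta\rangle$, which have height one by Lemma 1.2. So the dimension is $3$ if some height two prime $P$ over $(0,0)$ lies in $\langle\mathfrak m,\mathfrak m_\beta\rangle$, and it is $2$ otherwise.

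For $\beta=\sqrt2$, the kernel of the multiplication is such a prime. In general, if $P$ exists, then $\kappa(P)$ is finite over both copies of $k(x,y)$ and carries a valuation extending both given ones. The ordered groups $\mathbb Q+\mathbb Q\sqrt2$ and $\mathbb Q+\mathbb Q\beta$ are then isomorphic, hence proportional in $\mathbb R$. This is false for $\beta=\sqrt3$, and the claim follows.

Now consider the independent valuation rings
$$O_1=k(x,y,z)[u]_{(u-1)},\qquad O_2=k(x,y)[z]_{(z)}+u\,k(x,y,z)[u]_{(u)}.$$
Their intersection $T'$ is an AF-domain with two maximal ideals $N_1,N_2$, of heights $1$ and $2$. For $J=N_1\cap N_2$ we have $T'/J=k(x,y,z)\times k(x,y)$.

Let $U$ be a rank three valuation ring of $k(x,y,z)$ with residue field $k$. Let $T\subseteq T'$ be the inverse image of the ring of pairs in $U\times V$ with equal residues in $k$. Let $I$ be the inverse image of $0\times\mathfrak m$. Then $I=N_1\cap T$ and $T/I\cong U$.

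The domain $T$ is an AF-domain. Indeed, its primes not containing $J$ have the same local rings as in $T'$. The others are $N_2\cap T$, of height $2$ and residual transcendence degree $2$, and the four primes containing $I$, which together with $0$ form a full chain.

Let $R=k+I$. This ring is also a pullback of $T'$ along $J$, with $R/(N_1\cap R)=k$, $c(N_1)=3$, $R/(N_2\cap R)=V$ and $c(N_2)=0$. Theorem 1.8 b), applied to $(T',J)$, gives
$$\dim(R\otimes V_\beta)=\max\{4,\ 2+\dim(V\otimes V_\beta)\}.$$
This is $5$ for $\beta=\sqrt2$ and $4$ for $\beta=\sqrt3$. On the other hand, the expression in Theorem 1.8 b), written for $T$, $I$ and $D=k$, does not depend on $\beta$. ◇

The remaining counterexamples come from one discrete valuation ring. Fix a prime number $\ell\ne\operatorname{char}k$. Let $z_0=z$ be an indeterminate, choose $z_j$ with $z_j^\ell=z_{j-1}$, and put $L=\bigcup_jk(z_j)$. Inside $L((x))$, set
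$$y=\sum_{j\ge1}z_jx^j,\qquad G=k(z,x,y),\qquad W=G\cap L[[x]].$$
From now on, $\mathfrak m$ denotes the maximal ideal of $W$.

The closure $\widehat G$ of $G$ in $L((x))$ contains every $z_j$. Indeed, if it contains $z_0,\dots,z_{j-1}$, then it contains $x^{-j}(y-\sum_{0<i<j}z_ix^i)$, whose residue is $z_j$. Hensel's lemma, applied to $Z^\ell-z_{j-1}$, then gives $z_j\in\widehat G$. Thus $W/\mathfrak m=L$. As $L$ is infinite over $k(z)$, the field $G$ is not finite over $k(z,x)$. Hence $\operatorname{t.d.}(W)=3$.

We shall use the following observation.

> $(*)$ If $F$ is a finitely generated field extension of $L$, then the image of every $k$-embedding $L\to F$ is algebraic over $L$.

To see this, let $z'$ be the image of $z$. The algebraic closure of $L(z')$ in $F$ is finite over $L(z')$, and it contains an $\ell^j$-th root of $z'$ for every $j$. So $z'$ cannot be transcendental over $L$.

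**Example 3.3.** *There are a discrete valuation ring $(T,M)$ with $\operatorname{ht}M+\operatorname{t.d.}(T/M)=\operatorname{t.d.}(T)-1$ and two $k$-isomorphic subfields of $T/M$ whose pullbacks $R$ and $R'$ satisfy*
$$\dim(R\otimes W)=4,\qquad\dim(R'\otimes W)=5.$$

Let $T=W[u]_{\mathfrak m[u]}$. Its quotient field is $G(u)$ and its residue field is $L(u)$. Let $R$ and $R'$ be the pullbacks of $k(z)$ and $k(u)$.

In each tensor product, the kernel of the multiplication into $T$ has height $3$ by Lemma 1.2. It is strictly contained in the kernel of the induced map to $L(u)$, so both dimensions are at least $4$. For $R'$, the latter kernel corresponds to the zero ideal of the one-dimensional domain $k(u)\otimes L$. Hence $\dim(R'\otimes W)\ge5$, and Lemma 1.2 gives equality.

A nontrivial valuation overring of $R$ is centered on $M$, so it is contained in $T$. It therefore comes from a valuation ring of $L(u)$ containing $k(z)$, and hence $L$. So it has rank at most $2$, and its residue field is finitely generated over $L$. In particular, $\operatorname{ht}M[m]\le\dim_vR\le2$ in $R[m]$ for all $m$.

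Suppose that $R\otimes W$ has a chain $P_0\subset\dots\subset P_5$. By Lemma 1.2, a chain through a prime over $(M,0)$ has length at most $\operatorname{ht}M[3]+\dim(k(z)\otimes W)\le2+2$. Likewise, a chain through a prime over $(0,\mathfrak m)$ has length at most $1+\dim(R\otimes L)\le1+3$.

Our chain therefore lies in the fibres over $(0,0)$ and $(M,\mathfrak m)$, which have dimensions $3$ and $1$. By (1), $\kappa(P_3)$ is finite over $G(u)$, and $\operatorname{t.d.}(\kappa(P_4))=2$.

A valuation overring of $(R\otimes W)/P_3$ centered on $P_4/P_3$ restricts to a nontrivial valuation overring of $R$. Its residue field is thus finitely generated over $L$, and it contains $\kappa(P_4)$. By $(*)$, $\kappa(P_4)$ is algebraic over $k(z)$, a contradiction. ◇

So, without the hypothesis of Corollary 1.9, $\dim(R\otimes B)$ can depend on the embedding of $D$ in $T/M$.

Following Bouchiba [3], a domain $A$ is a *generalized AF-domain* (GAF-domain) if
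$$\operatorname{ht}P=\operatorname{ht}\langle p,q\rangle+e(P)$$
for every $B$ and every prime $P$ of $A\otimes B$, where $P$ lies over $(p,q)$. The minimal primes of $\langle p,q\rangle$ are the primes over $(p,q)$ with $e=0$. The condition therefore says that $\operatorname{ht}P-e(P)$ depends only on $(p,q)$.

It is asked in [3] and [4] whether every domain is a GAF-domain, and whether this holds at least when some $A[n]$ is an AF-domain. The case $n=1$ of the second question is settled affirmatively in [3, Theorem 2.7].

**Proposition 3.4.** *In $W\otimes W$, the minimal primes of $\langle\mathfrak m,\mathfrak m\rangle$ have height $2$. The kernel $\Delta$ of the multiplication $W\otimes W\to L$ has $\operatorname{ht}\Delta=4$ and $e(\Delta)=1$. Thus $W$ is not a GAF-domain.*

**Proof.** The prime $\Delta$ strictly contains the kernel of $W\otimes W\to W$, which has height $3$. Lemma 1.2 and (1) then give $\operatorname{ht}\Delta=4$ and $e(\Delta)=1$.

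Let $P$ be minimal over $\langle\mathfrak m,\mathfrak m\rangle$. Then $\operatorname{t.d.}(\kappa(P))=2$, and $\operatorname{ht}P\ge2$ by Lemma 1.1. We show that every prime $P_0\subset P$ has height at most $1$.

Suppose that $P_0$ lies over $(0,\mathfrak m)$. Lemma 1.2 in $W\otimes L$ gives $\operatorname{ht}(P/\langle0,\mathfrak m\rangle)=1$. So $e(P_0)=0$, and $\operatorname{ht}P_0=1$ by the same lemma. The case $(\mathfrak m,0)$ is symmetric.

Suppose that $P_0$ lies over $(0,0)$ and has height at least $2$. Then $\kappa(P_0)$ is finitely generated of transcendence degree at most $1$ over the first copy of $G$. Take a valuation overring of $(W\otimes W)/P_0$ centered on $P/P_0$. It dominates $W$, and it contains an element $a$ whose residue is transcendental over $L$.

The element $a$ is then transcendental over $G$, and the valuation restricts to the Gauss valuation of $G(a)$. Since $\kappa(P_0)$ is finite over $G(a)$, the residue field is finitely generated over $L$. By $(*)$, this contradicts $\operatorname{t.d.}(\kappa(P))=2$. ◇

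**Theorem 3.5.** **a)** *A domain $A$ is a GAF-domain if $A[2]$ is an AF-domain, or if $k$ is algebraically closed and $A[3]$ is an AF-domain.*

**b)** *Over every field $k$ there is a domain $A$ such that $A[4]$ is an AF-domain and $A$ is not a GAF-domain.*

**Proof.** a) Let $n=2$ or $3$ accordingly, and put $t=\operatorname{t.d.}(A)$. The hypothesis gives $\operatorname{ht}p[n]=t-\operatorname{t.d.}(A/p)$ for every prime $p$ of $A$.

First, every domain $C$ with $\operatorname{t.d.}(C)<n$ is a GAF-domain. Indeed, let $q$ be a prime of $C$. If $q$ satisfies the altitude formula, apply Lemma 1.2. Otherwise $n=3$ and $C/q=k$, so only one prime lies over each pair $(p,q)$.

Now let $P$ and $P^*$ be primes of $A\otimes B$ over $(p,q)$. By symmetry, it suffices to prove
$$\operatorname{ht}P-e(P)\le\operatorname{ht}P^*-e(P^*).$$
If $\operatorname{t.d.}(B/q)\ge n$, both sides equal $\operatorname{ht}q[t]+\operatorname{ht}p[n]$, by Lemmas 1.1 and 1.2.

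Otherwise, take a chain of length $\operatorname{ht}P$ ending at $P$. Let $P'$, lying over $(p',q')$, be its first member with $\operatorname{t.d.}(B/q')<n$. If $P'$ is the bottom of the chain, put $\gamma=0$. If not, let $q''$ be the contraction to $B$ of its predecessor, and put
$$\gamma=\operatorname{ht}q''[t]+\operatorname{ht}p'[n]+\operatorname{ht}(q'/q'')[\operatorname{t.d.}(A/p')].$$
In both cases $\operatorname{ht}P'\le\gamma+e(P')$. In the second case, this follows from Lemma 1.4 and from Lemma 1.2 applied in $(A/p')\otimes(B/q'')$. Hence
$$\operatorname{ht}P\le\gamma+\operatorname{ht}(P/\langle p',q'\rangle).$$
Repeated use of Lemma 1.1 gives
$$\operatorname{ht}P^*\ge\gamma+\operatorname{ht}(P^*/\langle p',q'\rangle).$$
Since $B/q'$ is a GAF-domain, the required inequality follows.

b) Let $E$ be a field of transcendence degree $5$ containing $G$ and $L$. Let $\pi:W\to L$ be the residue map, and put
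$$A=\{f\in E[X]\ :\ f(0)\in W,\ f(1)=\pi(f(0))\}.$$
This is a pullback of the AF-domain $E[X]$ along $I=X(X-1)E[X]$, and $t=6$. Condition (H) holds, and $\mathcal E$ consists of the height one primes $N_0=(X)$ and $N_1=(X-1)$. We have $N_0\cap A=I$, $A/I\cong W$ and $c(N_0)=2$. For $p=N_1\cap A$ we have $A/p\cong L$ and $c(N_1)=4$.

The only primes of $A$ containing $I$ are $I$ and $p$. Lemma 1.6 b) gives $\operatorname{ht}I[4]\ge3$ and $\operatorname{ht}p[4]\ge5$. The other primes satisfy the altitude formula. Hence $\operatorname{ht}p'[4]+\operatorname{t.d.}(A/p')=6$ for every prime $p'$. By [5, Lemma 2.1], this says precisely that $A[4]$ is an AF-domain.

Let $P\in\operatorname{Spec}(A\otimes W)$ lie over $(p,\mathfrak m)$, and let $\overline P$ be its image in $W\otimes W$. In Theorem 1.8 a), the pairs $(N_0,0)$, $(N_0,\mathfrak m)$, $(N_1,0)$ and $(N_1,\mathfrak m)$ give, in this order,
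$$\operatorname{ht}P=\max\{3+\operatorname{ht}\overline P,\ 4+e(P),\ 5+e(P),\ 3+e(P)\}.$$
By Proposition 3.4, the minimal primes of $\langle p,\mathfrak m\rangle$ have height $5$. The prime with $\overline P=\Delta$ has height $7$ and $e(P)=1$. So $A$ is not a GAF-domain. ◇

Over an algebraically closed field, the second question therefore has an affirmative answer exactly for $n\le3$. Over other fields, we leave only the case $n=3$ undecided.
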